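\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ind}{Ind}

\title[Minimal Morse resolutions beyond forests]{Minimal Morse resolutions for weakly chordal graphs and graphs without $K_4$ minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barile and Macchia obtained a minimal cellular resolution of the edge ideal of a forest from an acyclic matching on the Taylor complex. We give an explicit matching with this property for every weakly chordal graph. Such a matching also exists for every graph pasted along cliques from weakly chordal graphs and graphs without $K_4$ minors, for every monomial ideal whose support graph has no $K_4$ minor, and for every chordal clutter. Finally, we exhibit an obstruction for general graphs that comes from a fundamental group and is not detected by the Betti numbers over any field.
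\end{abstract}
\maketitle

\section{Introduction}

The discrete Morse theory of Batzies and Welker \cite{BW} turns a homogeneous acyclic matching on the Taylor complex of a monomial ideal into a cellular resolution in the sense of \cite{BS}. We call the outcome a \emph{Morse resolution}. Some monomial ideals have no minimal cellular resolution \cite{V}. Moreover, the ranks of a Morse resolution do not depend on the field, whereas the Betti numbers of an edge ideal may \cite{Ka}. On the positive side, minimal Morse resolutions exist for generic ideals and for ideals with linear quotients \cite{BW}, hence for the edge ideals of co-chordal graphs. Barile and Macchia \cite{BM} constructed one for the edge ideal of every forest. Chau and Kara \cite{CK} extended their method to weighted oriented forests and most cycles. Chau, H\`a and Maithani \cite{CHM} treated rooted hypertrees, certain unicyclic graphs and, by computer, all graphs on at most eight vertices. \`Alvarez Montaner, Aparicio Garc\'ia and Mafi \cite{AAM} combined pruning \cite{AFG} with Betti splittings to cover forests, cycles, wheels and complete bipartite graphs.

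A forest is at once a chordal graph and a graph without $K_3$ minors, and we extend the theorem of Barile and Macchia in both directions. We prove that each of the following ideals has a Morse resolution which is minimal over every field:
\begin{itemize}
\item the edge ideal of a weakly chordal graph (Theorem \ref{main});
\item more generally, the edge ideal of a graph pasted along cliques from weakly chordal graphs and graphs without $K_4$ minors (Theorem \ref{pasting});
\item a monomial ideal, with arbitrary exponents, whose support graph has no $K_4$ minor (Theorem \ref{support});
\item the edge ideal of a chordal clutter (Theorem \ref{clutter}).
\end{itemize}
The first class contains all chordal, co-chordal, chordal bipartite and permutation graphs; as far as we know, the result is new even for chordal graphs. For this class the construction is direct, as in \cite{BM}: the basis is selected by the steps (I)--(III) of Section 3. The second class adds all unicyclic, outerplanar and series-parallel graphs. The third contains all weighted versions of these.

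Our minimality argument for weakly chordal graphs rests on the deletion of co-pairs, which Nguyen and Vu \cite{NV} used to obtain Betti splittings of these ideals. What we add is a matching that realizes all these splittings inside the Taylor complex.

Section 5 deals with the limits of these results. The resolution of Section 3 grows one edge at a time through minimal resolutions, and only weakly chordal graphs allow this (Proposition \ref{converse}). The minor $K_4$ cannot be replaced by $K_5$. One might hope that, for edge ideals, torsion is the only reason why a Morse resolution can be too large in a given multidegree. Theorem \ref{obstruction} disproves this. We do not settle whether an edge ideal has a minimal Morse resolution as soon as \emph{all} its Betti numbers are independent of the field.

\section{Preliminaries}

Let $K$ be a field. A family $\F$ of subsets of a finite ordered set is \emph{convex} if it contains every set lying between two of its members. It then spans a chain complex $C(\F)$ over $K$, whose differential is the simplicial boundary with the terms outside $\F$ omitted. Let $b(\F)$ be the total dimension of its homology.

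Draw an arrow $\sigma\to\sigma\setminus\{e\}$ whenever $e\in\sigma$ and both sets lie in $\F$. A set of pairwise disjoint arrows is an \emph{acyclic matching} if reversing them creates no directed cycle. The unmatched sets are \emph{critical}. Let $\mu(\F)$ be the least number of critical sets of an acyclic matching; then $\mu(\F)\ge b(\F)$. We use the following standard facts.

\begin{lem}\label{standard}
Let $\F$ be a convex family.
\begin{itemize}
\item[(a)] If $\F$ is closed under inserting and deleting an element $e$, then matching the sets that differ by $e$ (\emph{toggling} $e$) is acyclic. Thus $\mu(\F)=b(\F)=0$.
\item[(b)] Let $\varphi$ be an order-preserving map from $\F$ to a poset. A union of acyclic matchings on the fibres of $\varphi$ is acyclic. If $b$ vanishes on all fibres other than $\F_0$, then $b(\F)=b(\F_0)$.
\item[(c)] The pairs and critical singletons of an acyclic matching are the fibres of an order-preserving map from $\F$ to a chain.
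\end{itemize}
\end{lem}

For the statements on matchings see \cite[Chapter 11]{Ko}. The one on homology in (b) follows by filtering $C(\F)$ along a linear extension of the poset.

A \emph{hypergraph} $H$ consists of a finite vertex set and a finite indexed family of subsets, its edges. Repeated and empty edges are allowed. A \emph{cover} is a subfamily whose union is the whole vertex set. The covers form a convex family $\Cov(H)$, for which we write $C(H)$, $b(H)$ and $\mu(H)$. We call $H$ \emph{tight} if $\mu(H)=b(H)$ over every field.

Let $I\subset R=K[x_1,\dots,x_n]$ be a monomial ideal. Following \cite{BM}, we call a set of minimal generators of $I$ a \emph{symbol}. The symbols are a basis of the Taylor resolution of $R/I$. A matching on them is \emph{homogeneous} if matched symbols have the same least common multiple. By \cite[Proposition 1.2 and Theorem 1.3]{BW}, the critical symbols of a homogeneous acyclic matching are a basis of a multigraded cellular resolution of $R/I$. This is its Morse resolution.

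For a monomial $w$, let $H_w$ be the hypergraph on the variables dividing $w$ with one edge for each minimal generator $g$ dividing $w$. This edge consists of the vertices having the same exponent in $g$ and in $w$.

\begin{lem}\label{strands}
The ideal $I$ has a Morse resolution that is minimal over every field if and only if every $H_w$ is tight.
\end{lem}

\begin{proof}
The symbols with least common multiple $w$ are the covers of $H_w$. Tensoring the Taylor resolution with $K$ gives $\sum_r\beta_{r,w}(R/I)=b(H_w)$. By Lemma \ref{standard}(b), applied to $\lcm$, a homogeneous acyclic matching amounts to an acyclic matching on each $\Cov(H_w)$. Finally, a multigraded free resolution is minimal exactly when it has $\sum_r\beta_{r,w}(R/I)$ basis elements of degree $w$ for all $w$.
\end{proof}

Graphs are finite and simple. If $I=I(G)$ is the edge ideal of $G$, only the squarefree monomials $w=x_W=\prod_{x\in W}x$ matter, and $H_w$ is the induced subgraph $G[W]$. By Hochster's formula \cite[Corollary 5.12]{MS},
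\begin{equation}\label{hochster}
b(G)=\dim_K\widetilde H_*(\Ind(G);K),
\end{equation}
where $\Ind(G)$ is the complex of independent sets of $G$.

A graph is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at least five. Write $N[x]$ for the set formed by $x$ and its neighbours, and $N[e]=N[x]\cup N[y]$ for an edge $e=xy$.

\begin{defn}
The edge $e=xy$ is a \emph{co-pair} of $G$ if there is a partition $N[e]=A\sqcup B$, with $x\in A$ and $y\in B$, such that every vertex of $A$ is adjacent to every vertex of $B$.

Given an order $e_1<\dots<e_m$ of the edges, let $G_i$ be the spanning subgraph with edges $e_1,\dots,e_i$. The order is a \emph{co-pair order} if $e_i$ is a co-pair of $G_i$ for all $i$.
\end{defn}

\begin{rem}\label{copairs}
(a) The edge $e=xy$ is a co-pair exactly when $x$ and $y$ lie in different components of the complement of $G[N[e]]$. Equivalently, the complement of $G$ has no induced path from $x$ to $y$ with three or more edges. In particular, the middle edge of an induced path of $G$ on four vertices is not a co-pair.

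(b) If $N[y]\subseteq N[x]$, then $xy$ is a co-pair, with $A=\{x\}$.

(c) A co-pair remains one in every induced subgraph containing it. Hence co-pair orders restrict to induced subgraphs.
\end{rem}

By theorems of Hayward, Ho\`ang and Maffray \cite{HHM} and of Spinrad and Sritharan \cite{SS}, a weakly chordal graph with at least one edge has a co-pair, and deleting any co-pair from it leaves a weakly chordal graph (see also \cite[Section 5]{NV}). So every weakly chordal graph has a co-pair order.

\section{The resolution}

\subsection{The generators of the modules}

Let $G$ be a weakly chordal graph with a fixed co-pair order $e_1<\dots<e_m$. For an edge $e$ put
\[
L(e)=\{z\notin e : z \text{ is joined to an end of $e$ by an edge smaller than } e\}.
\]
An \emph{induced matching} is a set $M$ of pairwise disjoint edges, possibly empty, no two of which are joined by an edge. Let $V(M)$ be the set of their ends, and put $L(M)=\bigcup_{e\in M}L(e)$. These two sets are disjoint.

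\begin{lem}\label{conflict}
Two edges $g<e$ form an induced matching if and only if $g\cap L(e)=\emptyset$.
\end{lem}

\begin{proof}
The condition is clearly necessary. Suppose that $g,e$ do not form an induced matching. If they meet, the other end of $g$ lies in $L(e)$. Otherwise let $e_i$ be the least edge joining them. If $e_i>e$, then $e_i$ is the middle edge of an induced path of $G_i$ on four vertices, against Remark \ref{copairs}(a). Hence $e_i<e$, and its end in $g$ lies in $L(e)$.
\end{proof}

In particular, a set of edges of $G_i$ is an induced matching of $G_i$ if and only if it is one of $G$.

Let $M$ be an induced matching and $z\in L(M)$. Take the largest $e\in M$ with $z\in L(e)$, and let $p_M(z)$ be the least edge joining $z$ to an end of $e$. We call it the \emph{petal} of $M$ at $z$. It is smaller than $e$, and $z$ is its only end outside $V(M)$. The basis of the resolution is selected as follows.
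\begin{itemize}
\item[(I)] Choose an induced matching $M$ of $G$.
\item[(II)] Choose a subset $Z$ of $L(M)$.
\item[(III)] Form the symbol $u(M,Z)=M\cup\{p_M(z):z\in Z\}$.
\end{itemize}

\begin{defn}
The symbols $u(M,Z)$ are called \emph{admissible}. We write $F_r$ for the free $R$-module on the admissible symbols with $r$ elements.
\end{defn}

The symbol $u(M,Z)$ has $|M|+|Z|$ elements, and its least common multiple is $x_{V(M)\cup Z}$.

\subsection{The complex}

Let $\sigma$ be any symbol. Go through its edges in decreasing order, and keep an edge unless it meets $L(e)$ for some edge $e$ kept before. Call the resulting set $M(\sigma)$. By Lemma \ref{conflict}, it is the induced matching contained in $\sigma$ of largest \emph{weight} $\sum_{e_i\in M}2^i$. For an induced matching $M$, we have $M(\sigma)=M$ if and only if
\begin{equation}\label{fibre}
M\subseteq\sigma,\ \text{ and each $g\in\sigma\setminus M$ meets $L(e)$ for some $e\in M$ with $e>g$.}
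\end{equation}
Every petal of $M$ satisfies the condition on $g$. In particular $M(u(M,Z))=M$, so different pairs $(M,Z)$ give different symbols.

Put $M=M(\sigma)$, and let $s(\sigma)$ be the set of edges of $\sigma$ that are neither in $M$ nor petals of $M$. It is empty exactly when $\sigma$ is admissible. If it is not empty, then by \eqref{fibre} some vertex of $L(M)$ lies on an edge of $s(\sigma)$. Let $z$ be the first such vertex in the list $x_1,\dots,x_n$. We match $\sigma$ with the symbol obtained by inserting or deleting $p_M(z)$.

\begin{prop}\label{acyclic}
This rule defines a homogeneous acyclic matching, whose critical symbols are the admissible ones.
\end{prop}

\begin{proof}
Order the pairs $(M,s)$ first by the weight of $M$ and then, for equal $M$, by inclusion of $s$. The map $\sigma\mapsto(M(\sigma),s(\sigma))$ is order-preserving. By \eqref{fibre}, a non-empty fibre over $(M,s)$ consists of all the symbols $M\cup s\cup P$, where $P$ is any set of petals of $M$. If $s\ne\emptyset$, the rule toggles one and the same petal $p_M(z)$ on the whole fibre. So it is an acyclic matching by Lemma \ref{standard}. One end of this petal lies on an edge of $M$ and the other on an edge of $s$, which gives homogeneity.
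\end{proof}

For minimality we need the next identity. For weakly chordal graphs it is the multigraded form of the Betti splitting in \cite[Theorem 5.5]{NV}. We give a short proof that works for all graphs, as needed in Section 4.

\begin{lem}\label{split}
If $e$ is a co-pair of an arbitrary graph $G$, then over every field
\[
b(G)=b(G-e)+b(G-N[e]).
\]
\end{lem}

\begin{proof}
Let $e=xy$ and $N[e]=A\sqcup B$ be as in the definition. Put $\Delta=\Ind(G)$, $\Delta'=\Ind(G-e)$ and $\Gamma=\Ind(G-N[e])$. The faces of $\Delta'$ outside $\Delta$ are the sets $e\cup\gamma$ with $\gamma\in\Gamma$. So $H_*(\Delta',\Delta)$ is $\widetilde H_*(\Gamma)$ up to a shift.

Let $T$ be the disjoint union of the full simplices on $A$ and on $B$, and let $T'$ be $T$ together with the segment $xy$. Then $(\Delta',\Delta)\subseteq(T'*\Gamma,T*\Gamma)$, and the two pairs have the same relative chain complex. Hence the map $\widetilde H_*(\Delta')\to H_*(\Delta',\Delta)$ factors through $\widetilde H_*(T'*\Gamma)$, which vanishes because $T'$ is contractible. The claim follows from the long exact sequence of $(\Delta',\Delta)$ and \eqref{hochster}.
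\end{proof}

\begin{lem}\label{count}
The number of admissible symbols with least common multiple $x_W$ is $b(G[W])$.
\end{lem}

\begin{proof}
For a graph $G$ with a co-pair order, let $c(G)$ count the induced matchings $M$ such that $V(M)\cup L(M)$ is the whole vertex set. In $G[W]$, with the restricted order, the set $L(e)$ becomes $L(e)\cap W$. So the number in question is $c(G[W])$, and it suffices to prove $c=b$.

We use induction on the number of edges. Without edges, both numbers are $1$ if there are no vertices and $0$ otherwise. Now let $e$ be the largest edge, so that $e\cup L(e)=N[e]$. The matchings counted by $c(G)$ that contain $e$ arise by adding $e$ to those counted by $c(G-N[e])$. By Lemma \ref{conflict}, the others are those counted by $c(G-e)$. Thus $c$ satisfies the recursion of Lemma \ref{split}.
\end{proof}

Give each arrow between symbols its sign in the Taylor complex, and change this sign when the arrow is reversed by the matching. Let $\varepsilon(P)$ be the product of the signs along a directed path $P$. By \cite[Lemma 7.7]{BW}, the differential of the Morse resolution is
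\begin{equation}\label{diff}
\partial_r(u)=\sum_{u'}\Bigl(\sum_{P\colon u\to\cdots\to u'}\varepsilon(P)\Bigr)\frac{\lcm(u)}{\lcm(u')}\,u',
\end{equation}
where $u'$ runs over the admissible symbols with $r-1$ elements.

\begin{thm}\label{main}
Let $G$ be a weakly chordal graph. Over every field, $(F_r,\partial_r)$ is a minimal cellular resolution of $R/I(G)$. For each $i$, the admissible symbols contained in $\{e_1,\dots,e_i\}$ span a subcomplex, which is a minimal Morse resolution of $R/I(G_i)$.
\end{thm}

\begin{proof}
The complex is a cellular resolution by Proposition \ref{acyclic}. By Lemma \ref{count}, its number of basis elements in each multidegree is the sum of the Betti numbers in that multidegree, so it is minimal. On the symbols contained in $\{e_1,\dots,e_i\}$, our matching coincides with the one constructed for $G_i$. No directed path leaves this set of symbols, which proves the last statement.
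\end{proof}

\begin{rem}
The weight of $M(\sigma)$ never increases along a directed path, and it drops when an edge of $M$ is deleted from $u(M,Z)$. Hence $\partial u(M,Z)$ is the sum of the Koszul part $\sum_{z\in Z}\pm z\,u(M,Z\setminus\{z\})$ and of terms whose induced matchings have smaller weight.
\end{rem}

\section{Graphs and ideals without $K_4$ minors}

Induced cycles of length at least five have no co-pair, so further reductions are needed. For an edge $e$ and a vertex $x$ of a hypergraph $H$, we use three operations:
\begin{itemize}
\item $H-e$ omits the edge $e$ and keeps all vertices;
\item $H/e$ omits $e$ and erases its vertices from the vertex set and from all other edges;
\item $H\setminus x$ omits $x$ and all edges containing it.
\end{itemize}
A vertex is \emph{thin} if it lies in exactly two edges, which are distinct sets of size two. We say that $H$ \emph{reduces} to $H'$ if $\mu(H)\le\mu(H')$ and $b(H)=b(H')$ over every field. In this case $H$ is tight whenever $H'$ is.

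Parts (c) and (d) below carry over to matchings on covers two known homotopy equivalences of independence complexes: the fold lemma \cite{E} and the contraction of a path (compare \cite{Cs}, \cite{Ba}, \cite{A}). Related reductions were applied to outerplanar graphs in \cite{PS}.

\begin{lem}\label{reductions}
Let $H$ be a hypergraph.
\begin{itemize}
\item[(a)] If an edge $g$ contains another edge $f$, then $H$ reduces to $H-g$, and the inclusion $C(H-g)\subseteq C(H)$ is a quasi-isomorphism.
\item[(b)] If $\{x\}$ is an edge, then $H$ reduces to $H\setminus x$.
\item[(c)] If $x\ne x'$ are thin and have the same neighbours $u,v$, then $H$ reduces to $H\setminus x'$.
\item[(d)] Let $x,y$ be thin, with edges $ux,xy,yv$, where $u\ne v$. Then $H$ reduces to the hypergraph $H'$ obtained by omitting $x$, $y$ and these three edges and identifying $u$ with $v$.
\end{itemize}
\end{lem}

\begin{proof}
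We use Lemma \ref{standard} throughout.

(a) Toggle $f$ on the covers containing $g$. The remaining covers are those of $H-g$.

(b) By (a) we may omit all other edges containing $x$. Then every cover contains $\{x\}$, and deleting it identifies the covers with those of $H\setminus x$.

(c) For a cover $\sigma$ put $\sigma^\circ=\sigma\setminus\{x'u,x'v\}$. Since $\sigma^\circ$ covers $x$, it misses at most one of $u,v$. Partition $\Cov(H)$ as follows.
\begin{itemize}
\item[(1)] The covers for which $\sigma^\circ$ misses $u$ or $v$, grouped according to $\sigma^\circ$. On such a group, toggle $x'v$ if $u$ is missed and $x'u$ if $v$ is missed.
\item[(2)] The other covers not containing $x'u$. These are the sets $\tau\cup\{x'v\}$ with $\tau\in\Cov(H\setminus x')$.
\item[(3)] The other covers containing $x'u$. On these, toggle $x'v$.
\end{itemize}
Order the groups in (1) by inclusion of $\sigma^\circ$, and place (2) and then (3) above them. The parts are then the fibres of an order-preserving map, and the claim follows.

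(d) The covers containing both $ux$ and $yv$ form an upward closed family, on which we toggle $xy$. Let $\F$ be the family of the other covers. Its members are, for $\tau\in\Cov(H')$, the sets
\[
\begin{array}{ll}
\tau\cup\{xy,yv\}&\text{if $\tau$ covers $u$ in $H$,}\\
\tau\cup\{xy,ux\}&\text{if $\tau$ covers $v$ in $H$,}\\
\tau\cup\{xy\}&\text{if $\tau$ covers both.}
\end{array}
\]
The sets $\tau$ occurring in the three lines span quotient complexes $C_u$, $C_v$, $C_{uv}$ of $C(H')$, and the projections give an exact sequence
\[
0\longrightarrow C(H')\longrightarrow C_u\oplus C_v\longrightarrow C_{uv}\longrightarrow0 .
\]
Up to signs and a shift, $C(\F)$ is the mapping cone of $C_u\oplus C_v\to C_{uv}$. Hence $b(H)=b(\F)=b(H')$.

Now take an acyclic matching on $\Cov(H')$, and call its pairs and critical singletons \emph{blocks}. The map $\F\to\Cov(H')$ sending a set to its part $\tau$ is order-preserving. By Lemma \ref{standard}(b) and (c), we may therefore treat the preimage of each block separately. By symmetry, assume that the smallest member of the block covers $u$; then all its members do. In the preimage, the sets containing $yv$ form a copy of the block, and we match them in the same way. The sets not containing $yv$ are $\tau\cup\{xy\}$ and $\tau\cup\{xy,ux\}$, for the members $\tau$ that also cover $v$. On these we toggle $ux$. The result is acyclic by Lemma \ref{standard}(b), and it has as many critical sets as the given matching.
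\end{proof}

By (b), if $e$ is an edge of a graph $G$, then $G/e$ reduces to $G-N[e]$.

\begin{defn}
An edge $e$ of $H$ is \emph{simplicial at} $x\in e$ if, for every other edge $g$ containing $x$, some edge is contained in $(e\cup g)\setminus\{x\}$.
\end{defn}

This holds in particular when $e$ is the only edge containing $x$.

\begin{lem}\label{deletion}
Suppose that $e$ is simplicial at some vertex, or that $H$ is a graph and $e$ is a co-pair. If $H-e$ and $H/e$ are tight, then so is $H$.
\end{lem}

\begin{proof}
The covers avoiding $e$ are those of $H-e$, and the covers containing $e$ correspond to those of $H/e$. So $\mu(H)\le\mu(H-e)+\mu(H/e)$, and up to a shift there is an exact sequence
\[
0\longrightarrow C(H-e)\longrightarrow C(H)\stackrel{\pi}{\longrightarrow} C(H/e)\longrightarrow0 .
\]
It suffices to prove $b(H)=b(H-e)+b(H/e)$. For a co-pair this is Lemma \ref{split}.

Let $e$ be simplicial at $x$, and obtain $H'$ by omitting all other edges containing $x$. Every cover of $H'$ contains $e$, so $\pi$ maps $C(H')$ isomorphically onto $C(H'/e)$. In $H/e$, every omitted edge contains an edge of $H'/e$. By Lemma \ref{reductions}(a), the inclusion $C(H'/e)\subseteq C(H/e)$ is a quasi-isomorphism. Thus $\pi$ is surjective in homology, which gives the equality.
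\end{proof}

The \emph{shadow} of $H$ is the graph in which two vertices are adjacent if they lie in a common edge. We recall that a graph without $K_4$ minors and with at least four vertices has two non-adjacent vertices of degree at most two. Indeed, it is a spanning subgraph of a graph pasted from triangles along edges \cite[Section 7.3]{D}.

\begin{lem}\label{structure}
Let $H$ be a hypergraph in which every vertex lies in an edge, every edge has at least two vertices, and no edge contains another. Let $U\ne\emptyset$ and $S$ be disjoint vertex sets such that
\begin{itemize}
\item every two vertices of $S$ form an edge,
\item every edge meeting $U$ is contained in $U\cup S$,
\item the subgraph $\Gamma$ of the shadow induced on $U\cup S$ has no $K_4$ minor.
\end{itemize}
Then some edge is simplicial at a vertex of $U$, or two vertices of $U$ are as in Lemma \ref{reductions}(c) or (d).
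\end{lem}

\begin{proof}
Suppose not, and let $T$ be the set of thin vertices in $U$. If $x\in T$ has neighbours $u,v$, then $uv$ is not an edge of $H$, since otherwise $xu$ would be simplicial at $x$. It follows that $x$ has a neighbour in $U$. It also follows that two adjacent vertices of $T$ would be as in (d). So the vertices of $T$ are pairwise non-adjacent, and $U\ne T$.

Obtain a minor $\Gamma'$ of $\Gamma$ by deleting each vertex of $T$ and joining its two neighbours. Since $S$ is a clique, some $w\in U\setminus T$ has degree at most two in $\Gamma'$. Let $t$ consist of $w$ and its neighbours in $\Gamma'$. An edge of $H$ containing $w$ is either a subset of $t$, or of the form $wx$, where $x\in T$ has its second neighbour $u$ in $t$. As (c) does not occur, there is at most one such $x$ for each $u$.

If $t$ is an edge of $H$, it contains no other edge, and it is simplicial at $w$ because $xu\subseteq(t\cup wx)\setminus\{w\}$. So $t$ is not an edge, and all edges containing $w$ have size two. By the first paragraph, each $u\in t\setminus\{w\}$ accounts for at most one of them, either $wu$ or $wx$. Hence $w$ is thin or lies in only one edge. Both are contradictions.
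\end{proof}

The \emph{support graph} of a monomial ideal has the variables as vertices. Two of them are adjacent if they divide a common minimal generator.

\begin{thm}\label{support}
A monomial ideal whose support graph has no $K_4$ minor has a Morse resolution that is minimal over every field.
\end{thm}

\begin{proof}
The shadow of each $H_w$ is a subgraph of the support graph. By Lemma \ref{strands}, it suffices to show that every hypergraph $H$ whose shadow has no $K_4$ minor is tight. We use induction on the number of vertices plus edges. The operations in Lemmas \ref{reductions} and \ref{deletion} lower this number and replace the shadow by a minor.

If $H$ has an empty edge, we toggle it. If some vertex lies in no edge, there are no covers. If $H$ has neither vertices nor edges, there is exactly one cover. In these cases $H$ is tight. If one edge contains another, or some edge is a singleton, we apply Lemma \ref{reductions}(a) or (b). Otherwise Lemma \ref{structure} applies, with $U$ the whole vertex set and $S=\emptyset$. We conclude by Lemma \ref{deletion} or Lemma \ref{reductions}(c), (d).
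\end{proof}

We say that $G$ is \emph{pasted along cliques} from $Q_1,\dots,Q_k$ if it is their union and the vertices common to $Q_j$ and $Q_1\cup\dots\cup Q_{j-1}$ form a clique, possibly empty, in both graphs, for every $j$.

\begin{thm}\label{pasting}
Let $G$ be pasted along cliques from graphs each of which is weakly chordal or has no $K_4$ minor. Then $I(G)$ has a Morse resolution that is minimal over every field.
\end{thm}

\begin{proof}
The class $\mathcal P$ of these graphs is closed under taking induced subgraphs. So it suffices to show that every $G\in\mathcal P$ is tight. We use induction on the number of vertices plus edges, and may assume that $G$ is non-empty and has no isolated vertices. For every edge $e$, the hypergraph $G/e$ is tight, because it reduces to $G-N[e]$.

Consider the last piece that contributes new vertices, and let $U$ be a connected component of the graph induced on these. The set $S$ of neighbours of $U$ outside $U$ is a clique. The graph $Q=G[U\cup S]$ is weakly chordal or has no $K_4$ minor, and $G$ is pasted from $G-U\in\mathcal P$ and $Q$ along $S$.

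\smallskip
\emph{Case 1: $Q$ has no $K_4$ minor.} Apply Lemma \ref{structure}. If an edge $e$ is simplicial at a vertex of $U$, then $G-e$ is pasted from $G-U$ and $Q-e$, and Lemma \ref{deletion} applies. In situation (c), $G$ reduces to a proper induced subgraph. The same holds in situation (d) if $u$ and $v$ are adjacent, since then $uv$ becomes a singleton edge. If they are not adjacent, they do not both lie in $S$. After omitting repeated edges, $G$ then reduces to a graph pasted along $S$ from $G-U$ and a proper minor of $Q$.

\smallskip
\emph{Case 2: $Q$ is weakly chordal.} We look for a co-pair $e$ of $G$ that meets $U$. Such an edge is also a co-pair of $Q$. Then $Q-e$ is weakly chordal, so $G-e\in\mathcal P$ and Lemma \ref{deletion} applies.

Paste two copies of $Q$ along $S$, and call $U'$ the second copy of $U$. The resulting graph is weakly chordal, because neither a cycle of length at least five nor its complement is separated by a clique. Fix a co-pair order on it, and let $e=xy$ be the largest edge not contained in $S$. By symmetry we may assume $y\in U$. After the larger edges are deleted, all of which lie in $S$, the edge $e$ is a co-pair. Let $A\ni x$ and $B\ni y$ be the corresponding parts.

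If $x\in U$, then $A\cup B$ is the set $N[e]$ of $G$, so $e$ is a co-pair of $G$. If $x\in S$, then $x$ has a neighbour $z\in U'$. As $z$ is not adjacent to $y$, it lies in $B$. Every vertex of $A$ is adjacent to both $y$ and $z$, whence $A\subseteq S$. Now every neighbour of $y$ in $G$ lies in $B$, and is then adjacent to $x$, or lies in $A$, hence in the clique $S$. So $N[y]\subseteq N[x]$ in $G$, and $e$ is a co-pair of $G$ by Remark \ref{copairs}(b).
\end{proof}

Lemma \ref{deletion} also covers the chordal clutters of Woodroofe \cite{W11}. A \emph{clutter} is a hypergraph in which no edge contains another. Its \emph{minors} arise by repeatedly passing to $H\setminus x$, or erasing a vertex from the vertex set and from all edges and keeping the minimal edges. It is \emph{chordal} if every minor with non-empty vertex set has a vertex $x$ such that all edges containing $x$ are simplicial at $x$.

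\begin{thm}\label{clutter}
The edge ideal of a chordal clutter has a Morse resolution that is minimal over every field.
\end{thm}

\begin{proof}
For squarefree $w$ the hypergraph $H_w$ is a minor, and for other $w$ it has no covers. So we must show that a chordal clutter $H$ is tight. This is clear if there are no vertices, and we use induction on their number. Take $x$ as in the definition, and let $f_1,\dots,f_k$ be the edges containing it. Obtain $H^i$ by omitting $f_{i+1},\dots,f_k$. Then $H^0$ has no covers, and $f_i$ is simplicial at $x$ in $H^i$. By Lemma \ref{reductions}(a), $H^i/f_i$ reduces to the minor obtained from $H\setminus x$ by erasing the vertices of $f_i\setminus\{x\}$, which is tight by induction. Lemma \ref{deletion} now shows that $H^1,\dots,H^k=H$ are tight.
\end{proof}

\section{Examples and further remarks}

\begin{ex}
Let $G$ be the graph on the vertices $1,\dots,6$ whose edges are listed below in a co-pair order. It is neither chordal nor co-chordal.
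\[
\begin{array}{c|ccccccc}
e&12&23&34&14&15&25&56\\ \hline
L(e)&\emptyset&\{1\}&\{2\}&\{2,3\}&\{2,4\}&\{1,3\}&\{1,2\}
\end{array}
\]
The only induced matching with more than one edge is $M=\{34,56\}$. It has $L(M)=\{1,2\}$ and petals $15$ and $25$. The steps (I)--(III) give the minimal resolution
\[
0\to R(-6)\to R(-4)^4\oplus R(-5)^2\to R(-3)^{10}\oplus R(-4)\to R(-2)^7\to R,
\]
in which $R(-6)$ is generated by the symbol $\{34,15,25,56\}$.
\end{ex}

In general, counting admissible symbols solves the recursion of \cite{NV} in closed form. It also recovers Woodroofe's formula for the regularity \cite{W14}. For another description of the projective dimension, see \cite{MP}.

\begin{cor}
Let $G$ be weakly chordal, with any co-pair order. Then
\[
\beta_{r,r+j}(R/I(G))=\sum_{|M|=j}\binom{|L(M)|}{r-j},
\]
where $M$ runs over induced matchings. Consequently
\[
\pd R/I(G)=\max_M\,(|M|+|L(M)|),\qquad \reg R/I(G)=\max_M|M|.
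\]
\end{cor}

The last assertion of Theorem \ref{main} holds for no other graph.

\begin{prop}\label{converse}
A graph $G$ is weakly chordal if and only if its edges can be ordered so that the rings $R/I(G_1),\dots,R/I(G_m)$ have minimal multigraded free resolutions, each spanned by part of a homogeneous basis of the next.
\end{prop}

\begin{proof}
One direction is Theorem \ref{main}. Conversely, such an order gives $b(G_{i-1}[W])\le b(G_i[W])$ for all $i$ and $W$. Suppose that $e_i$ is not a co-pair of $G_i$. Then its ends are joined, in the complement of $G_i$, by an induced path on a set $W$ of at least four vertices. So $\Ind(G_i[W])$ is a path and $\Ind(G_{i-1}[W])$ is a cycle, which contradicts the inequality by \eqref{hochster}. Hence $G$ has a co-pair order, and so do its induced subgraphs. By Remark \ref{copairs}(a), a cycle of length at least five has no co-pair, and neither does its complement.
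\end{proof}

\begin{rem}
In Theorems \ref{support} and \ref{pasting} one cannot replace $K_4$ by $K_5$. By a theorem of Skwarski \cite[Theorem 7.3]{Ba}, every finite simplicial complex has an iterated suspension homotopy equivalent to the independence complex of a planar graph. The real projective plane thus yields a planar graph $G$ for which $b(G)$ is $2$ in characteristic $2$ and $0$ in characteristic $0$. No Morse resolution of $R/I(G)$ is minimal in characteristic $0$.
\end{rem}

We close with an obstruction of a different kind.

\begin{thm}\label{obstruction}
There is a bipartite graph $G$, with vertex set $V$, such that $\beta_{r,x_V}(R/I(G))=0$ for all $r$ and over every field, while every Morse resolution of $R/I(G)$ has a basis element of degree $x_V$.
\end{thm}

\begin{proof}
Let $\Lambda$ be a finite simplicial complex that is acyclic over $\Z$ but not simply connected. For instance, remove an open tetrahedron from a triangulation of the Poincar\'e homology sphere. Let $A$ be its vertex set and $D$ its set of minimal non-faces. Define $G$ on $V=A\sqcup D$ by joining $a$ to $d$ when $a\in d$.

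Let $\Pi=\prod_{d\in D}\Delta(d)$, where $\Delta(d)$ is the simplex with vertex set $d$. A non-empty face of this polytope is a choice of a non-empty subset of each $d$. This is the same as a set of edges of $G$ covering $D$. For $a\in A$, the faces that do not cover $a$ are those of $\Pi_a=\prod_d\Delta(d\setminus\{a\})$. Hence $\Cov(G)$ is the poset of faces of $\Pi$ outside the subcomplex $N=\bigcup_a\Pi_a$. Up to signs and a shift, $C(G)$ is the cellular chain complex of the pair $(\Pi,N)$.

For $\alpha\subseteq A$, the intersection $\bigcap_{a\in\alpha}\Pi_a$ is a face of $\Pi$. It is non-empty exactly when $\alpha$ contains no $d\in D$, that is, when $\alpha\in\Lambda$. By the nerve theorem, $N$ is homotopy equivalent to $\Lambda$. Both $\Pi$ and $N$ are therefore acyclic, and $b(G)=0$ over every field.

Suppose that an acyclic matching on $\Cov(G)$ had no critical set. Viewed on the faces of $\Pi$, its critical cells would form the subcomplex $N$, and so $\Pi$ would collapse onto $N$ \cite[Theorem 11.13]{Ko}. This is impossible, since $N$ is not simply connected.
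\end{proof}

The proof gives no control over the proper induced subgraphs of $G$, whose Betti numbers may depend on the field. It therefore leaves open whether every edge ideal with field-independent Betti numbers has a minimal Morse resolution.

\end{document}
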